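\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[H\"older continuous torsion-free $Spin(4,3)$-structures]{Existence of H\"older continuous torsion-free $Spin(4,3)$-structures on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all closed 8-manifolds carrying a H\"older continuous $Spin(4,3)$-structure which is torsion-free, in the sense that its 4-form is closed as a current. On a closed connected manifold such structures exist in every homotopy class of $Spin(4,3)$-structures and in every cohomology class of positive square. In particular they exist on infinitely many 2-connected manifolds, and every finitely presented group occurs as a fundamental group.
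\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the main reasons for studying $G_2$-structures and their split analogues, the $\tilde G_2$-structures, is that they lead to metrics of exceptional holonomy. L\^e and Munir \cite{LM} classified the homogeneous spaces of compact Lie groups carrying such structures. They observed that their coclosed examples, evolved by Hitchin's flow \cite{Hitchin}, give torsion-free $Spin(7)$- and $Spin(4,3)$-structures on products with an interval. One would like to know which \emph{closed} 8-manifolds carry such structures.

A $Spin(4,3)$-structure on an 8-manifold $M$ is described by a 4-form $\Phi$ of a fixed algebraic type. It is \emph{torsion-free} if $d\Phi=0$. For smooth $\Phi$ this means that $\Phi$ is parallel for the associated metric of signature $(4,4)$. The local theory is due to Bryant \cite{Bryant}. In the definite case closed examples of full holonomy were found by Joyce \cite{Joyce}, and their topology is strongly restricted. In the split case there are smooth closed examples such as products of two K3 surfaces with metrics of opposite signs, or products of a circle with the nilmanifold of Fino and Luj\'an \cite{FL}. We know of no general existence theorem in the literature.

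Two conditions are clearly necessary on a closed manifold. The tangent bundle must reduce to $Spin(4,3)$, and the class $[\Phi]$ must have positive square, since $\Phi\w\Phi$ is a volume form. We prove that for H\"older continuous forms these conditions are also sufficient: \emph{every $Spin(4,3)$-structure on a closed connected 8-manifold is homotopic to a H\"older continuous torsion-free one in any prescribed cohomology class of positive square}, see Theorem \ref{main}.

The closest earlier results known to us are the h-principles of Crowley and Nordstr\"om \cite{CN} for coclosed $G_2$-structures and of Mayther \cite{Mayther} for closed, and separately for coclosed, $\tilde G_2$-structures. They concern forms in open orbits, and they remove only a part of the torsion. Our form lies in an orbit of codimension 27, and $d\Phi=0$ is the full holonomy equation. Our theorem is therefore of the same kind as Nash's theorem on $C^1$ isometric embeddings \cite{Nash}. Rough solutions of other variational equations were constructed in \cite{MS}, \cite{MP}.

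The paper is organized as follows. Section 2 contains the linear algebra. In section 3 we show that certain errors added to $\Phi$ can be absorbed, modulo exact forms, by a change of $\Phi$. In section 4 we reduce the existence problem to errors of this kind and prove the theorem. Section 5 gives examples.

The method rests on two features of the split group which are absent for $Spin(7)$. First, there are exact plane waves whose mean value leaves the orbit. Used as corrugations in Nash's scheme, they absorb all small errors. Second, the group is not compact, so some large errors become small after a change of frame. The oscillations themselves are standard tools of convex integration \cite{Gromov}. We label overlapping waves by parity as in \cite{DS}, we separate errors by giving them disjoint supports as in \cite{DaS}, and we get H\"older continuity by interpolation as in \cite{CDS}. The remaining difficulty is that oscillations cannot change the local mean of $\Phi\w\Phi$. We deal with it by moving volume along the levels of a Morse function, in the spirit of \cite{Moser}.

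We stress that the theorem is about weak solutions. Our H\"older exponent is very small, and the metrics are too rough to have a holonomy group in the usual sense. We do not settle the existence problem for smooth structures.

\section{The group $Spin(4,3)$ and its 4-form}

In this section we fix a model of the 4-form and find the two special elements on which the construction is based.

\subsection{Split Cayley forms}

Let $V=\R^8$ have coordinates $x_1,\dots,x_4,y_1,\dots,y_4$. Put $\om=\sum dx_i\w dy_i$ and
$$\Phi_0=\tfrac12\om^2+2\,dx_1\w dx_2\w dx_3\w dx_4+2\,dy_1\w dy_2\w dy_3\w dy_4 .$$
The substitution $x_j=cz_j$, $y_j=\frac{\sqrt{-1}}{2c}\bar z_j$ with $c^4=1/4$ turns $\Phi_0$ into the Cayley form. So the Lie algebra of the stabilizer $G\subset GL(V)$ of $\Phi_0$ is a real form of $\mathfrak{spin}(7,\mathbb C)$. It contains $\mathfrak{sl}(4,\R)$, hence it is split. We denote the identity component of $G$ by $Spin(4,3)$.

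\begin{definition}
A 4-form $\Phi$ on an 8-manifold $M$ is a \emph{split Cayley form} if for each $x\in M$ there is an isomorphism $g:T_xM\to V$ with $g^*\Phi_0=\Phi(x)$. Such a $g$ is a \emph{frame} of $\Phi$. We denote by $\Kk(M)\subset\Lambda^4T^*M$ the bundle whose sections are the split Cayley forms.
\end{definition}

Homotopies of split Cayley forms are taken through continuous sections of $\Kk(M)$. A $Spin(4,3)$-structure defines a split Cayley form, and a homotopy of this form lifts to a homotopy of $Spin(4,3)$-structures. So it suffices to work with forms.

The following facts are standard for $Spin(7)$, see \cite{Bryant}. They depend only on the complexification, so they hold for $Spin(4,3)$.
\begin{itemize}
\item[(F1)] The map $\w\Phi_0:\Lambda^2V^*\to\Lambda^6V^*$ is bijective.
\item[(F2)] The kernel $\Lambda^3_{48}$ of $\w\Phi_0:\Lambda^3V^*\to\Lambda^7V^*$ is irreducible.
\item[(F3)] If $T=\mathfrak{gl}(V)\cdot\Phi_0$ is the tangent space to the orbit, then $\Lambda^4V^*/T$ is irreducible of dimension 27.
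\end{itemize}

\begin{lemma}\label{lin}
Let $\Psi$ be a 4-form on $V$ with property (F1), and let $\xi\neq0$ be a 1-form.

a) The map $\mu\mapsto\xi\w\mu\w\Psi$ sends $\Lambda^2V^*$ onto $\xi\w\Lambda^6V^*$.

b) If $\gamma$ is a 3-form with $\xi\w\gamma\w\Psi=0$, then $\xi\w\gamma=\xi\w\gamma'$ for some $\gamma'$ with $\gamma'\w\Psi=0$.
\end{lemma}

\begin{proof}
If a 1-form $\eta$ annihilates the image under the wedge product, then $\eta\w\xi\w\Psi=0$, so $\eta\in\R\xi$. This proves a). In b) the 7-form $\gamma\w\Psi$ is divisible by $\xi$, so it equals $\xi\w\mu\w\Psi$ for some $\mu$. Take $\gamma'=\gamma-\xi\w\mu$.
\end{proof}

When we solve such a linear equation of constant rank on a manifold, we take the solution of least norm. It is as regular as the data, it vanishes where the right hand side does, and it is bounded when the data range over a compact set.

Fix a Euclidean norm on $V$ invariant under a maximal compact subgroup of $G$. A frame $g$ induces norms $|\cdot|_g$ on tensors. A continuous Riemannian metric $m$ is \emph{compatible} with $\Phi$ if at each point it is induced by a frame of $\Phi$. The compatible inner products at a point form the quotient of $G$ by a maximal compact subgroup, which is contractible. Hence we can choose a compatible inner product $m(z)$ depending smoothly on $z\in\Kk(M)$. For $z$ in a compact subset of $\Kk(M)$ these are uniformly equivalent to any fixed metric on $M$.

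\subsection{Waves and boosts}

Let $s_t\in SL(4,\R)\subset Spin(4,3)$, $t>0$, multiply $dx_1,dy_2,dy_3,dx_4$ by $t$ and the other four basic 1-forms by $t^{-1}$.

\begin{lemma}\label{wave}
For $j=1,\dots,27$ there are a 1-form $\xi_j\ne0$, 4-forms $w_j,w_j',e_j$ divisible by $\xi_j$, and a smooth map $H_j:\R^2\to GL(V)$ with $H_j(0,0)=1$, such that
$$H_j(a,b)^*\Phi_0=\Phi_0+aw_j+bw_j'+ab\,e_j$$
and $\Lambda^4V^*=T\oplus\langle e_1,\dots,e_{27}\rangle$.
\end{lemma}

\begin{proof}
Let $H(a,b)^*$ send $dx_2$ to $dx_2+a\,dy_2$ and $dx_3$ to $dx_3+b\,dy_3$, and fix the other basic 1-forms. It preserves $\om$, so it changes only the second summand of $\Phi_0$. This gives the formula with $\xi=dx_1$ and $e=2\,dx_1\w dy_2\w dy_3\w dx_4$. The form $e$ has weight 4 for $s_t$, while the weights of $\mathfrak{gl}(V)$ are at most 2. Hence $e\notin T$. By (F3) there are $k_j\in Spin(4,3)$ such that the forms $k_j^*e$ give a basis of $\Lambda^4V^*/T$. Take $H_j=k_j^{-1}Hk_j$.
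\end{proof}

\begin{lemma}\label{boost}
Let $\nu=dx_1\w dy_2\w dy_3$. The $Spin(4,3)$-orbit of $\nu$ spans $\Lambda^3_{48}$. There is a constant $C$ such that $|s_{1/t}^*(\xi\w\nu)|\le Ct^{-2}|\xi|$ for all $\xi\in V^*$ and $t\geq1$.
\end{lemma}

\begin{proof}
We have $\nu\w\Phi_0=0$, so the first assertion follows from (F2). The form $\nu$ has weight 3, and the weights of $V^*$ are $\pm1$. This gives the second assertion.
\end{proof}

\section{Absorption of errors}

Given a split Cayley form $\Phi$ and a 4-form $R$, we look for an exact form $d\beta$ such that $\Phi+R+d\beta$ is again a split Cayley form, up to an arbitrarily small error. We find it when $R$ is small in subsection 3.2, and for a class of large $R$ in subsection 3.3. The symbol $\|\cdot\|$ denotes a supremum norm.

\subsection{An oscillating function}

We need a function which oscillates in the direction of a 1-form $\xi$ that is not assumed to be closed.

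Let $U\subset\R^8$ be open, let $S\subset U$ be compact, and let $\xi$ be a continuous nowhere vanishing 1-form on $U$. Fix a smooth function $\chi$ supported in $(-1,1)^8$ with $\sum_{k\in\Z^8}\chi(x-k)^2=1$. For small $\rho>0$ let $Q_k=\rho k+(-\rho,\rho)^8$ and $\chi_k(x)=\chi(x/\rho-k)$. We use only those $k$ for which $Q_k$ meets $S$. Number the classes of $\Z^8$ modulo 2 from 1 to 256, and let $n_k$ be the number of the class of $k$. Let $\ell_k$ be the linear function with $d\ell_k=\xi(\rho k)$. For $\lambda\ge1/\rho$ put
\begin{equation}\label{f}
f=\sqrt2\sum_k\chi_k\cos(\lambda n_k\ell_k).
\end{equation}
This function is bounded by an absolute constant.

\begin{lemma}\label{osc}
Let $A$ be a continuous form supported in $S$ with $\xi\w A=0$, and let $F$ be either $f$ or $f^2-1$. Let $o$ be the largest oscillation of $\xi$ or $A$ on a cube $Q_k$. There is a smooth form $\beta$ supported in $\bigcup Q_k$ with
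$$\|FA-d\beta\|\le C\Big(o+\frac1{\lambda\rho}\Big),\qquad\|\beta\|\le\frac C\lambda .$$
Moreover $f$ and $d\beta$ are $C\lambda$-Lipschitz. Here $C$ depends only on upper bounds for $|A|$, $|\xi|$ and $1/|\xi|$ on the cubes.
\end{lemma}

\begin{proof}
Distinct overlapping cubes have distinct $n_k$. Expanding $f^2$, we see that on $S$ the function $F$ is a sum, with bounded overlap, of terms $\zeta\cos(\lambda\theta)$. Here $\zeta$ is $\sqrt2\chi_k$ or $\chi_k\chi_l$, and $\theta$ is linear with $d\theta=n\xi(\rho k)+O(o)$ for an integer $n\neq0$. Write $A(\rho k)=\xi(\rho k)\w A_k$ with $|A_k|\le C$. Then
$$d\Big(\frac{\zeta\sin(\lambda\theta)}{\lambda n}A_k\Big)=\zeta\cos(\lambda\theta)A+O\Big(o+\frac1{\lambda\rho}\Big),$$
and all three terms vanish outside $Q_k$. Let $\beta$ be the sum of the forms in the first bracket.
\end{proof}

Choosing first $\rho$ small and then $\lambda$ large, we can make both bounds arbitrarily small for finitely many forms $A$ at once.

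\subsection{Small errors}

The next lemma is one step of the iteration. Part a) says that a further error $\eta\w\gamma$, to be treated later, can be carried through the step with almost no change in its contribution to the volume.

\begin{lemma}\label{step}
There are absolute constants $C,\delta_*>0$ with the following property. Let $U\subset\R^8$ be open and $g:U\to GL(V)$ continuous. Let $R$ be a continuous compactly supported 4-form with $|R|_g\le\delta\le\delta_*$. Then there are a continuous map $h:U\to GL(V)$ and a smooth 3-form $\beta$ such that $h-1$ and $\beta$ are compactly supported in any prescribed neighborhood of $\supp R$, and
\begin{equation}\label{stepeq}
|h-1|\le C\delta^{1/2},\qquad|g^*\Phi_0+R+d\beta-(hg)^*\Phi_0|_g\le C\delta^{3/2}.
\end{equation}
In addition we can achieve either of the following.

a) Let $\eps>0$, and let $\eta,\gamma,\Psi$ be continuous forms of degrees $1,3,4$ with $|\gamma|_g$ bounded and $|\Psi-g^*\Phi_0|_g\le\delta_*$. Then $|\beta|_g<\eps$, and there is a smooth 2-form $\mu$, compactly supported in the same neighborhood, with
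$$|d\mu|_g\le C\delta^{1/2}\sup|\gamma|_g,\qquad|\eta\w(\gamma+d\mu)\w(\Psi+d\beta)-\eta\w\gamma\w\Psi|_g<\eps .$$

b) Suppose that $g,g^{-1}$ are bounded, that $g,R$ are $\Lambda$-Lipschitz, and that the prescribed neighborhood contains the $\delta/\Lambda$-neighborhood of $\supp R$. Then $h$ and $d\beta$ are $C'\delta^{-135}\Lambda$-Lipschitz, where $C'$ depends only on the bound for $g,g^{-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{wave} we can write $R=g^*(X\cdot\Phi_0+\sum\tau_je_j)$, where $X\in\mathfrak{gl}(V)$ and $\tau_j\in\R$ depend linearly on $(g^{-1})^*R$. They are $O(\delta)$. Put
$$p_j=\tau_j(|\tau_j|+\delta^2)^{-1/2},\qquad q_j=|p_j|.$$
These functions are $O(\delta^{1/2})$, they are $\delta^{-1}$-Lipschitz in $\tau_j$, and $|p_jq_j-\tau_j|\le\delta^2$.

Starting from $g_0=g$, we define $g_j=H_j(p_jf,q_jf)\,g_{j-1}$ for $j=1,\dots,27$. Here $f$ is the function \eqref{f} for $S=\supp R$ and $\xi=g_{j-1}^*\xi_j$, with parameters $\rho,\lambda$ depending on $j$. By Lemma \ref{wave},
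$$g_j^*\Phi_0-g_{j-1}^*\Phi_0=fA_1+(f^2-1)A_2+A_2,$$
where the forms $A_1=g_{j-1}^*(p_jw_j+q_jw_j')$ and $A_2=p_jq_j\,g_{j-1}^*e_j$ are divisible by $\xi$. By Lemma \ref{osc} we can choose $\rho,\lambda$ so that the first two terms add up to $d\beta_j+O(\delta^2)$. Since $g_{j-1}g^{-1}=1+O(\delta^{1/2})$, the last term is $\tau_jg^*e_j+O(\delta^{3/2})$. Finally define $h$ by $hg=(1+X)g_{27}$. This changes $g_{27}^*\Phi_0$ by $g^*(X\cdot\Phi_0)+O(\delta^{3/2})$. Summing, we get \eqref{stepeq} with $\beta=\sum\beta_j$.

a) We correct $\gamma$ by an exact form $d\mu_j$ at each of the 27 stages. Before stage $j$ put $\hat\gamma=\gamma+\sum_{i<j}d\mu_i$ and $\hat\Psi=\Psi+\sum_{i<j}d\beta_i$. We identify 8-forms with functions by means of $g$. Define a 2-form $k$ by
$$\eta\w\xi\w\alpha\w\hat\Psi=\langle k,\alpha\rangle_g\quad\text{for all 2-forms }\alpha .$$
If $\delta_*$ is small, (F1) gives $|\eta\w\xi|_g\le C|k|_g$. Since $A_i$ is divisible by $\xi$, the function $t_i=\eta\w\hat\gamma\w A_i$ satisfies $|t_i|\le C\delta^{1/2}|\hat\gamma|_g|k|_g$. For a small constant $\kappa>0$ put
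$$\alpha_i=-\frac{t_i\,k}{|k|_g^2+\kappa^2},\qquad i=1,2 .$$
These forms are continuous and supported in $S$, and
$$|\alpha_i|_g\le C\delta^{1/2}|\hat\gamma|_g,\qquad\eta\w\xi\w\alpha_i\w\hat\Psi+\eta\w\hat\gamma\w A_i=O(\kappa).$$
They do not depend on the function $f$ of stage $j$. By Lemma \ref{osc} we can therefore arrange, with arbitrary precision, that
$$\beta_j\approx0,\quad d\beta_j\approx fA_1+(f^2-1)A_2,\quad d\mu_j\approx\xi\w\big(f\alpha_1+(f^2-1)\alpha_2\big).$$
Both right hand sides are divisible by $\xi$, so $d\mu_j\w d\beta_j\approx0$. Hence $\eta\w\hat\gamma\w\hat\Psi$ changes at stage $j$ by as little as we wish. Take $\mu=\sum\mu_j$.

b) Suppose that $g_{j-1}$ is $\Lambda'$-Lipschitz, $\Lambda'\ge\Lambda$. Then $\xi,A_1,A_2$ are $C'\delta^{-1}\Lambda'$-Lipschitz. The error in Lemma \ref{osc} is at most $\delta^2$ if $\rho=c\delta^3/\Lambda'$ and $\lambda=1/(c\rho\delta^2)$, where $c$ is a small constant. With this choice $g_j$ and $d\beta_j$ are $C'\delta^{-5}\Lambda'$-Lipschitz. There are 27 stages, which gives the exponent 135.
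\end{proof}

\begin{proposition}\label{small}
There is an absolute constant $\delta_0>0$ with the following property. Let $\Phi$ be a continuous split Cayley form on an 8-manifold $N$, and take all norms in a compatible metric $m$. Let $\Psi=\Phi+R$, where $R$ is continuous, compactly supported and $\|R\|<\delta_0$.

a) For every $\eps>0$ there are a smooth compactly supported 3-form $\beta$ and a continuous endomorphism $L$ of $TN$, equal to $1$ outside a compact set, with
$$\|L-1\|\le\tfrac12,\qquad\|\beta\|<\eps,\qquad\|\Psi+d\beta-L^*\Phi\|<\eps .$$
Given also a continuous 1-form $\eta$ and a continuous compactly supported 3-form $\gamma$, we can choose $\beta$, $L$ and a smooth compactly supported 2-form $\mu$ so that in addition
$$\|d\mu\|\le\|\gamma\|,\qquad\|\eta\w(\gamma+d\mu)\w(\Psi+d\beta)-\eta\w\gamma\w\Psi\|<\eps .$$

b) If $N$ is closed and $\Psi$ is smooth, then there are smooth forms $\beta_n$ such that $\Psi+d\beta_n$ converges uniformly to a split Cayley form homotopic to $\Phi$, which is H\"older continuous with exponent $10^{-4}$.
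\end{proposition}

\begin{proof}
Using a triangulation, cover $\supp R$ by relatively compact open sets $U_1,\dots,U_9$, each a finite disjoint union of coordinate balls. On $U_i$ choose a continuous frame $g_i$ of $\Phi$ inducing $m$. Choose smooth functions $0\le\vartheta_i\le1$, compactly supported in $U_i$, whose sum is 1 on a neighborhood $O$ of $\supp R$. All changes will be supported in $O$.

Put $\delta_{n+1}=\delta_n^{4/3}$. We construct $L_n$ and $\beta_n$, with $L_0=1$ and $\beta_0=0$, such that $\|L_n-1\|\le1/2$ and $R_n=\Psi+d\beta_n-L_n^*\Phi$ has norm at most $\delta_n$. To pass from $n$ to $n+1$, apply Lemma \ref{step} successively to the errors $\vartheta_1R_n,\dots,\vartheta_9R_n$. At the $i$-th application use the frame $g_iL$, where $L$ is the current endomorphism, and then replace $L$ by $g_i^{-1}hg_iL$. The norms induced by these frames are equivalent to $m$ with absolute constants. Therefore
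$$\|L_{n+1}-L_n\|\le C\delta_n^{1/2},\qquad\|R_{n+1}\|\le C\delta_n^{3/2}.$$
If $\delta_0$ is small, then $C\delta_n^{3/2}\le\delta_{n+1}$ and $\sum C\delta_n^{1/2}\le1/2$, so the induction continues.

For a) we stop when $\delta_n<\eps$, and we use Lemma \ref{step}.a at each of the finitely many applications. The bound for $d\mu$ holds because $\prod(1+C\delta_n^{1/2})^9\le2$ for small $\delta_0$.

For b) we first approximate $(\Phi,m)$ by a smooth compatible pair. We take the $g_i$ smooth up to the boundary of $U_i$, and we use Lemma \ref{step}.b. The Lipschitz constants $\Lambda_n$ of $L_n$ and $R_n$ then satisfy $\Lambda_{n+1}\le C'\delta_n^{-1215}\Lambda_n$. Since $\delta_0\cdots\delta_n\ge\delta_n^4$ and $\delta_n$ decays faster than any exponential, we get $\Lambda_{n+1}\le C''\delta_n^{-4861}$. By interpolation,
$$\|L_{n+1}-L_n\|_{C^{0,\alpha}}=O\big(\delta_n^{(1-\alpha)/2-4861\alpha}\big).$$
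The exponent is positive for $\alpha=10^{-4}$. So $L_n$ converges in $C^{0,\alpha}$ to some $L$, and $\Psi+d\beta_n\to L^*\Phi$. The segment from $1$ to $L$ gives the homotopy.
\end{proof}

We decrease $\delta_0$ so that every form within distance $\delta_0$ of $\Phi_0$ has property (F1) and its square is a positive multiple of $\Phi_0^2$.

\subsection{Large errors}

From now on $M$ is a closed 8-manifold, and unmarked norms refer to a fixed Riemannian metric on $M$.

\begin{proposition}\label{large}
Let $N\subset M$ be open, and let $\ell$ be a smooth function on $N$ without critical points. Let $S\subset N$ and $B\subset\Kk(M)$ be compact, and let $c>0$. There is a compact set $B'\subset\Kk(M)$ with the following property.

Let $\Phi$ be a continuous split Cayley form with values in $B$. Let $\gamma$ be a continuous 3-form supported in $S$ with $\|\gamma\|\le c$ and
\begin{equation}\label{neutral}
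d\ell\w\gamma\w\Phi=0 .
\end{equation}
Then for every $\eps>0$ there are a smooth 3-form $\beta$ and a continuous split Cayley form $\Phi'$, homotopic to $\Phi$ and with values in $B'$, such that $\beta$ and $\Phi'-\Phi$ are compactly supported in $N$ and
$$\|\beta\|<\eps,\qquad\|\Phi+d\ell\w\gamma+d\beta-\Phi'\|<\eps .$$
\end{proposition}

It is essential that $B'$ depends neither on $\eps$ nor on the modulus of continuity of $\Phi$ and $\gamma$.

\begin{proof}
By Lemma \ref{lin}.b we may assume that $\gamma\w\Phi=0$, after increasing $c$. Cover the part of $B$ over $S$ by finitely many relatively compact open subsets of $\Kk(N)$, on whose closures frames can be chosen continuously. Pull back a subordinate partition of unity by $\Phi$. By the first assertion of Lemma \ref{boost} we obtain
$$\gamma=\sum_{j=1}^J\gamma_j,\qquad\gamma_j=\tau_j\,g_j^*\nu .$$
Here $g_j$ is a continuous frame of $\Phi$ on an open set $N_j\subset N$, and $\tau_j$ is a continuous function compactly supported in $N_j$. The number $J$, a bound for the $\tau_j$, and a compact subset of the frame bundle of $N$ containing all values of the $g_j$ depend only on $N,\ell,S,B,c$.

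Choose smooth 1-periodic functions $b_1,\dots,b_J$ of mean 1 with disjoint supports, and put
$$R_j=b_j(\lambda\ell)\,d\ell\w\gamma_j .$$
Let $a_j$ be a periodic primitive of $b_j-1$, let $\tilde\gamma_j$ be a smooth approximation of $\gamma_j$ compactly supported in $N$, and put $\beta_0=\lambda^{-1}\sum a_j(\lambda\ell)\tilde\gamma_j$. If the approximation is good and $\lambda$ is large, then $\beta_0$ and $d\ell\w\gamma+d\beta_0-\sum R_j$ are as small as we wish.

The forms $R_j$ have disjoint compact supports, so these supports have disjoint open neighborhoods $N_j'\subset N_j$. On $N_j'$ let $m_j$ be the metric induced by $s_tg_j$. This is again a frame of $\Phi$, so $m_j$ is compatible with $\Phi$. By the second assertion of Lemma \ref{boost} we have $|R_j|_{m_j}\le Ct^{-2}$, where $C$ depends only on $N,\ell,S,B,c$. Fix $t$ with $Ct^{-2}<\delta_0$.

Now apply Proposition \ref{small}.a to $\Phi+R_j$ on each $N_j'$. It gives $\beta_j$ and $L_j$. Put $\beta=\beta_0+\sum\beta_j$, and let $\Phi'$ be $L_j^*\Phi$ on $N_j'$ and $\Phi$ elsewhere. Since $|L_j-1|_{m_j}\le1/2$, the form $\Phi'$ is homotopic to $\Phi$, and its values lie in a compact set depending only on $N,\ell,S,B,c$.
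\end{proof}

\section{Closed manifolds admitting torsion-free $Spin(4,3)$-structures}

In this section $M$ is closed and connected, and $\Phi$ is a continuous split Cayley form on $M$. We orient $M$ by $\Phi^2$, and we fix $a\in H^4(M,\R)$ with $\int_Ma^2>0$. In subsection 4.1 we represent $a$ by the sum of a split Cayley form, a small error, and one large error satisfying a condition like \eqref{neutral}. In subsection 4.2 we absorb both errors.

\subsection{Reduction to a single direction}

Choose a Morse function $u$ on $M$ with one local minimum and one local maximum, whose critical values are distinct and ordered by index \cite{Milnor}. Let $M^*$ be the complement of its critical points.

\begin{lemma}\label{transport}
Let $\Theta$ be a smooth 8-form compactly supported in $M^*$ such that $\int_{u\le c}\Theta=0$ for all $c$. Then $\Theta=du\w d\kappa$ for a smooth 6-form $\kappa$ compactly supported in $M^*$.
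\end{lemma}

\begin{proof}
The fibers of $u$ in $M^*$ are connected. Indeed, the attaching sphere of a critical point of index $1,\dots,6$ has codimension at least 2 in the level below it. So the punctured critical level and the level above it are connected if the level below is. For index 7 we argue with $-u$.

Over a short interval $I$ around any value, the support of $\Theta$ therefore lies in an open subset $F\times I$ of $M^*$, where $F$ is connected and $u$ is the projection to $I$. There $\Theta=du\w\theta_u$, where the $\theta_u$ are compactly supported 7-forms on $F$ of integral zero. They have compactly supported primitives depending smoothly on $u$. We patch these local solutions by a partition of unity in the variable $u$.
\end{proof}

\begin{proposition}\label{reduction}
There are a smooth closed form $Z\in a$, a continuous split Cayley form $\hat\Phi$ homotopic to $\Phi$, and a compatible metric $m$, such that
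$$Z=\Psi+du\w\gamma,\qquad\Psi=\hat\Phi+R,\qquad\|R\|_m<\delta_0,\qquad du\w\gamma\w\Psi=0,$$
where $R$ and $\gamma$ are continuous and compactly supported in $M^*$.
\end{proposition}

\begin{proof}
Choose a closed coordinate ball containing all critical points in its interior. After a homotopy, $\Phi$ is smooth and has constant coefficients near this ball. After a rescaling, the volume form $\Om=\Phi^2$ has integral $\int a^2$. By the Poincar\'e lemma there is a smooth closed form $Z_0\in a$ equal to $\Phi$ on the ball.

We consider forms $Z=Z_0+d\beta$, with $\beta$ smooth and compactly supported in $M^*$. For such a form put
$$G_Z(c)=\int_{u\le c}(Z^2-\Om).$$
This is a smooth function compactly supported in $(\min u,\max u)$. By Stokes' theorem,
\begin{equation}\label{G}
G_{Z+d\beta}(c)=G_Z(c)+\int_{u=c}\beta\w(2Z+d\beta).
\end{equation}

{\it Step 1. Making $G_Z$ vanish.} Join the minimum to the maximum by a smooth arc inside the ball whose interior lies in $M^*$. By Sard's theorem there is a linear function $v$ on the ball with $du\w dv\ne0$ along the interior of the arc. There $du\w dv\w\Phi\neq0$ by (F1). Let $I\subset(\min u,\max u)$ be a compact interval, and put
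$$\sigma=\vartheta\,dv\w*(du\w dv\w\Phi).$$
Here $\vartheta\ge0$ is compactly supported in the part of the open ball lying in $M^*$, and it is positive on the part of the arc over $I$. Then $du\w\sigma\w Z_0\ge0$, and the function
$$P_Z(c)=\int_{u=c}\sigma\w Z$$
has no zeros on $I$ when $Z=Z_0$. For a smooth function $h$, both $h(u)\sigma$ and its differential are divisible by $dv$. So \eqref{G} gives
\begin{equation}\label{fix}
G_{Z+d(h(u)\sigma)}=G_Z+2hP_Z .
\end{equation}
Taking $I\supset\supp G_{Z_0}$ and $h=-G_{Z_0}/2P_{Z_0}$, we get a form $Z_1$ with $G_{Z_1}=0$. Since $Z_1-Z_0$ is divisible by $dv$, we have $P_{Z_1}=P_{Z_0}$ for every choice of $I$ and $\vartheta$.

{\it Step 2. Absorbing the error along the levels.} The form $Z_1-\Phi$ is compactly supported in $M^*$. Using charts in which $u$ is a coordinate, write
$$Z_1-\Phi=\sum_{k=1}^rd\ell_k\w\gamma_k .$$
Here $\gamma_k$ is compactly supported in a relatively compact open set $N_k\subset M^*$ on which $du\w d\ell_k\ne0$.

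Let $\eps>0$. Starting from $\Phi^{(0)}=\Phi$, we construct split Cayley forms $\Phi^{(k)}$ with values in compact sets $B_k$ independent of $\eps$. Given $\Phi^{(k-1)}$, we have $d\ell_k\w du\w\Phi^{(k-1)}\ne0$ by (F1). So there is a continuous 2-form $\mu_k$, supported in $\supp\gamma_k$ and bounded independently of $\eps$, with
$$d\ell_k\w(\gamma_k+du\w\mu_k)\w\Phi^{(k-1)}=0 .$$
Proposition \ref{large}, applied to $\ell_k$ and $\gamma_k+du\w\mu_k$, gives $B_k$, $\Phi^{(k)}$ and a 3-form $\beta_k$. Put $\beta=\sum\beta_k$ and $Z_2=Z_1+d\beta$. Then $\beta$ is supported in a fixed compact subset of $M^*$, and
\begin{equation}\label{Z2}
Z_2=\Phi^{(r)}+du\w\sum d\ell_k\w\mu_k+O(\eps),\qquad\beta=O(\eps).
\end{equation}
In particular $d\beta=O(1)$.

By \eqref{G} the function $G_{Z_2}$ is $O(\eps)$, and it is supported in a fixed compact interval $I$. Fix $\sigma$ for this interval. Integration by parts on the levels gives $P_{Z_2}=P_{Z_1}+O(\eps)$. So for small $\eps$ the function $h=-G_{Z_2}/2P_{Z_2}$ is smooth and $O(\eps)$. By \eqref{fix} the form
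$$Z_3=Z_2+h(u)\,d\sigma+h'(u)\,du\w\sigma$$
has $G_{Z_3}=0$. We do not control $h'$, but the last term is divisible by $du$. Thus $Z_3=\Psi+du\w\gamma$, where $\Psi=\Phi^{(r)}+R$ with $R=O(\eps)$, and $R,\gamma$ are compactly supported in $M^*$. Since $B_r$ is independent of $\eps$, we can now fix $\eps$ so that $\|R\|_m<\delta_0$ for $m=m(\Phi^{(r)})$.

{\it Step 3. Correcting the volume pointwise.} By Lemma \ref{transport} we have $\Om-Z_3^2=du\w d\kappa$. Since $du\w Z_3=du\w\Psi$, Lemma \ref{lin}.a gives a smooth 2-form $\mu$, compactly supported in $M^*$, with $2\,du\w\mu\w Z_3=du\w\kappa$. Differentiating this identity, we see that the closed form $Z=Z_3+du\w d\mu\in a$ satisfies
$$Z^2=Z_3^2+2\,du\w d\mu\w Z_3=\Om .$$

Write $\Om=\varrho\,\Psi^2$. The function $\varrho$ is continuous, positive, and equal to 1 near the critical points. Choose a vector field $Y$ on $M^*$ with $du(Y)=1$, and put $E=1+(\varrho-1)Y\otimes du$. This automorphism of $TM$ is homotopic to the identity and has determinant $\varrho$. The form $E^*\Psi-\Psi$ is divisible by $du$.

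Put $\hat\Phi=E^*\Phi^{(r)}$, and replace $\Psi,R,m$ by their pullbacks under $E$. This does not change $\|R\|_m$. We now have $Z=\Psi+du\w\gamma$ for a new $\gamma$, and $Z^2=\Psi^2$. Hence $du\w\gamma\w\Psi=0$.
\end{proof}

\subsection{Existence theorem}

We call a continuous form closed if it is closed as a current. It then has a de Rham class.

\begin{theorem}\label{main}
Let $M$ be a closed connected 8-manifold with a continuous split Cayley form $\Phi$. Orient $M$ by $\Phi\w\Phi$, and let $a\in H^4(M,\R)$. The following conditions are equivalent.

(i) $\int_Ma\cup a>0$.

(ii) $\Phi$ is homotopic to a closed continuous split Cayley form in the class $a$.

(iii) $\Phi$ is homotopic to a closed split Cayley form of class $C^{0,\alpha}$, $\alpha=10^{-4}$, in the class $a$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). A closed continuous form is a uniform limit of smooth closed forms in its class, so the integral of its square is $\int a\cup a$. Hence (ii) implies (i).

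Assume (i), and take $Z,\hat\Phi,\Psi,R,\gamma,m$ from Proposition \ref{reduction}. Let $N$ be a relatively compact open subset of $M^*$ containing the supports of $R$ and $\gamma$. For $\eps>0$ apply Proposition \ref{small}.a on $N$ with $\eta=du$. Put
$$\Phi'=L^*\hat\Phi,\qquad\gamma'=\gamma+d\mu,\qquad Z'=Z+d\beta+du\w d\mu .$$
The form $Z'$ is smooth, closed, and lies in the class $a$. Independently of $\eps$, the values of $\Phi'$ lie in a fixed compact subset of $\Kk(M)$, and $\gamma'$ is bounded and supported in $\overline N$. Moreover
$$Z'=\Phi'+du\w\gamma'+O(\eps),\qquad du\w\gamma'\w\Phi'=O(\eps).$$
The form $du\w\Phi'$ is bounded away from zero on $\overline N$. So after changing $\gamma'$ by $O(\eps)$ within its support we have $du\w\gamma'\w\Phi'=0$.

Now apply Proposition \ref{large} on $M^*$ with $\ell=u$. It gives a smooth closed form $Z''\in a$ and a split Cayley form $\Phi''$ homotopic to $\Phi$, with $Z''=\Phi''+O(\eps)$. The values of $\Phi''$ lie in a compact set independent of $\eps$. Hence for small $\eps$ the form $Z''-\Phi''$ has norm less than $\delta_0$ in the metric $m(\Phi'')$. Proposition \ref{small}.b gives a split Cayley form of class $C^{0,\alpha}$, homotopic to $\Phi$, which is a uniform limit of smooth closed forms in the class $a$. It is therefore closed and lies in this class.
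\end{proof}

\begin{remark}
a) Thus a closed connected 8-manifold carries a H\"older continuous torsion-free $Spin(4,3)$-structure if and only if it carries a $Spin(4,3)$-structure for whose orientation $b_4^+>0$.

b) For each homotopy class, the set of cohomology classes of these torsion-free structures is the whole cone $\{a^2>0\}$. On the torus $T^8$ this cone has dimension 70, while the constant split Cayley forms account for a subset of dimension 43.

c) We have made no effort to optimize $\alpha$. We do not know for which exponents the theorem remains true.
\end{remark}

\section{Examples}

In this section we apply Theorem \ref{main} to two classes of manifolds for which the tangent bundle is easy to reduce.

\subsection{Parallelizable manifolds}

A closed manifold with a smooth torsion-free $Spin(7)$-structure is Ricci-flat, so its fundamental group is virtually abelian. There is no such restriction for our structures.

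\begin{proposition}
The manifolds
$$\#k(S^4\times S^4)\,\#\,(k+1)(S^3\times S^5),\qquad k\ge1,$$
carry H\"older continuous torsion-free $Spin(4,3)$-structures. Every finitely presented group is the fundamental group of a closed 8-manifold with such a structure.
\end{proposition}

\begin{proof}
A closed connected stably parallelizable 8-manifold of Euler characteristic zero is parallelizable \cite{Kervaire}, so it has a split Cayley form. A summand $S^4\times S^4$ provides a class of positive square for either orientation. This proves the first assertion.

For the second, embed a finite 2-complex with the given fundamental group in $\R^9$, and take the boundary of a smooth regular neighborhood. It has the same fundamental group, it is stably parallelizable, and its Euler characteristic is even. Connected sums with $S^4\times S^4$ and $S^3\times S^5$ change the Euler characteristic by $2$ and $-2$. So we can make it zero, using at least one copy of $S^4\times S^4$.
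\end{proof}

\subsection{Products with a circle}

We return to the products considered in \cite{LM}, with the interval replaced by a circle.

\begin{proposition}
Let $Y$ be a closed connected 7-manifold admitting a $\tilde G_2$-structure. Then $Y\times S^1$ carries a H\"older continuous torsion-free $Spin(4,3)$-structure if and only if $b_3(Y)>0$.
\end{proposition}

\begin{proof}
The group $\tilde G_2$ is the stabilizer in $Spin(4,3)$ of a non-null vector of $V$, so $Y\times S^1$ has a $Spin(4,3)$-structure. Its intersection form is the hyperbolic form on $H^4(Y,\R)\oplus H^3(Y,\R)$. This form takes a positive value exactly when $b_3(Y)>0$.
\end{proof}

This decides the question for every space in the list of homogeneous $\tilde G_2$-manifolds in \cite{LM}. For example, the answer is negative for $S^7$ and the Aloff--Wallach spaces, and positive for $SU(2)\times T^4$ and $SU(2)\times SU(2)\times S^1$.

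\end{document}
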